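\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Nonclosed support of local cohomology from a single quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bhatt--Ma that a local cohomology
module of a normal domain can have infinitely many minimal primes. One explicit
equation yields their full result: over the integers, over every field, and in
the local case.
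\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a noetherian ring $R$. Although the local cohomology
modules $H^i_I(R)$ need not be finitely generated, Huneke \cite{Hun92} asked if
their sets of associated primes are finite. This holds for regular local rings
containing a field \cite{HS93,Lyu93}, but fails already for hypersurfaces
\cite{Sin00,Kat02,SS04}. Those counterexamples do not settle the following
weaker question of Huneke and Lyubeznik.

\begin{question}\label{q:support}
Must $H^i_I(R)$ have only finitely many minimal primes? In other words, must
its support be closed in $\operatorname{Spec}(R)$?
\end{question}

Huneke--Katz--Marley \cite{HKM09} showed that it must if $I$ has cohomological
dimension at most $2$, or if $R$ is local of dimension at most $4$. Bhatt and Ma
\cite{BM26} recently found the first counterexamples. The purpose of this note
is to reprove their main theorem.

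\begin{theorem}[Bhatt--Ma; see Theorem~\ref{thm:explicit} and
Corollary~\ref{cor:local}]\label{thm:main}
Question~\ref{q:support} has a negative answer for $i=2$, with $I$ a prime of
height $1$ and $R$ a normal domain of either of the following kinds:
\begin{enumerate}
\item $5$-dimensional, flat and of finite type over $k$, where $k$ is
$\mathbb Z$ or any given field;
\item $6$-dimensional, local, and essentially of finite type over any given
field $k$.
\end{enumerate}
\end{theorem}

The proof in \cite{BM26} starts from a family of abelian surfaces carrying a
nontorsion line bundle with infinitely many torsion specializations. The rings
in (1) are section rings of a finite quotient of a projective bundle over this
family or, in a second construction that covers characteristic $2$, of a
contraction supplied by Keel's semiampleness criterion. A further cone gives
(2). Here we write the rings down instead. Let $k$ be a field, and let the
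triple $(\Lambda,s,t)$, consisting of a ring and two of its elements, be one of
\[
\text{(a)}\ \ (\mathbb Z,1,1),\qquad
\text{(b)}\ \ (k[t],1,t),\qquad
\text{(c)}\ \ (k[s,t],s,t).
\]
For $m\geq1$, put $h_m=s^{m-1}+s^{m-2}t+\dots+t^{m-1}$, a nonzero element of
$\Lambda$.

\begin{theorem}\label{thm:explicit}
In each of the cases \textup{(a)--(c)}, set
\[
A=\frac{\Lambda[x,y,u,v]}{\bigl((xu-yv)(sxu-tyv)+xv^3+y^4\bigr)},
\qquad
R=\Lambda[xz,xw,yz,yw,uz,uw,vz,vw]\subset A[z,w].
\]
Let $I=(xz,xw,yz,yw)\subset R$, and let $R_+$ be the ideal generated by all
eight products. Then $R$ is a normal domain of dimension $\dim(\Lambda)+4$, and
$I$ is a prime of height $1$. For every prime factor $\pi\in\Lambda$ of any
$h_m$, the ideal $R_++\pi R$ is a minimal prime of $H^2_I(R)$, and there are
infinitely many such ideals.
\end{theorem}

Cases (a) and (b) give Theorem~\ref{thm:main} (1), since a domain containing
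$\mathbb Z$ is flat over it. Localizing case (c) at the origin gives (2). Beyond
basic commutative algebra, the proof needs only Serre's normality criterion and
the Mayer--Vietoris sequence.

The quartic is a perturbation of the polynomial $(xu-yv)(sxu-tyv)$, which is
Katzman's \cite{Kat02} up to renaming variables. The added terms $xv^3+y^4$ make
$A$ normal, but they act on inverse monomials as terms of lower order, so they
do not disturb the calculation of $H^2_{(x,y)}(A)$. Once $st$ is inverted, this
module vanishes in positive degrees, and in degree $0$ it is built from the
modules $\Lambda/(h_m)$. Passing to the Segre product $R$ then discards the
negative degrees.

\begin{remark}[The arithmetic case]
In case (a) we have $h_m=m$, and the proof shows that $H^2_I(R)$ is a torsion
abelian group with $p$-torsion for every prime $p$. Thus the behaviour of the
explicit non-reduced example in \cite[Section~5]{BM26} also occurs for an
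explicit normal domain.
\end{remark}

\subsection*{Attribution}
The strategy of concentrating $H^2_I(R)$ in one degree, where it is a torsion
module over the base ring, is due to Bhatt and Ma \cite{BM26}. The elements
$h_m$ arise as tridiagonal determinants in Katzman's example \cite{Kat02}, whose
method was extended by Singh--Swanson \cite{SS04};
Lemma~\ref{lem:two-variables} (3) is a form of that calculation.
Lemma~\ref{lem:segre} is a K\"unneth formula of the kind found in
\cite{GW78,LZ24}. We prove it directly by adjoining variables and applying
Mayer--Vietoris, a device that Katzman applied to his hypersurface in
\cite{Kat03}. The proofs below do not rely on any result of these papers.

\subsection*{Conventions}
The minimal primes of a module are the minimal elements of its support. The
variables $x,y,u,v$ have degree $1$, the variables $z,w$ have degree $-1$, and
$\Lambda$ lies in degree $0$. We write $N_n$ for the degree $n$ part of a graded
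module $N$.

\section{A normal example via a Segre product}

This section proves Theorem~\ref{thm:explicit}, treating the three cases
together. Write
\[
P=\Lambda[x,y,u,v],\qquad f=(xu-yv)(sxu-tyv),\qquad F=f+xv^3+y^4,
\]
so that $A=P/(F)$. Put $\mathfrak p=(x,y)A$ and $B=A[z,w]$. With our grading,
\[
R=B_0=\bigoplus_{n\geq0}A_n\otimes_\Lambda\Lambda[z,w]_{-n}.
\]
The ideal $R_+$ is the sum of the terms with $n>0$, and $R/R_+=\Lambda$.

\subsection{The ring and the ideal}

We begin with the ring-theoretic assertions.

\begin{lemma}[Normality and dimension]\label{lem:normal}
The rings $A$ and $R$ are normal domains, $\dim(R)=\dim(\Lambda)+4$, and $I$ is
a prime of height $1$.
\end{lemma}

\begin{proof}
Let $\mathfrak n\subset P$ be a prime containing $F$ such that
$P_{\mathfrak n}/(F)$ is not regular. Then $F\in\mathfrak n^2P_{\mathfrak n}$,
so $\mathfrak n$ contains the partial derivatives of $F$. Since
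$xF_x-uF_u=xv^3$, it contains $x$ or $v$. Now
\[
\begin{aligned}
F&\equiv y^2(tv^2+y^2), &\qquad F_x&\equiv v^3-(s+t)yuv &&\pmod x,\\
F&\equiv sx^2u^2+y^4, &\qquad F_v&\equiv -(s+t)xyu &&\pmod v.
\end{aligned}
\]
In each row the two polynomials are coprime in the UFD $P/(x)$, respectively
$P/(v)$. Indeed, a common factor in the first row cannot involve $u$, hence
divides $v^3$, and $v$ does not divide $y^2(tv^2+y^2)$. In the second row, $s$
and $s+t$ are nonzero, and $sx^2u^2+y^4$ is not divisible by $x$, $y$, $u$ or a
prime element of $\Lambda$. Therefore $\mathfrak n$ has height at least $3$. So
the hypersurface $A$ is regular in codimension $1$, and is normal by Serre's
criterion. It is $\mathbb N$-graded with $A_0=\Lambda$, so it has no nontrivial
idempotents and is thus a domain. Its dimension is $\dim(\Lambda)+3$, as $F$ is
monic in $y$. Since $F$ lies in the height $2$ prime $(x,y)P$, the ideal
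$\mathfrak p$ is a prime of height $1$.

It follows that $B$ is a normal domain, and hence so is its degree $0$ part
$R=B\cap\operatorname{Frac}(R)$. As $B_{-1}=zR+wR$, we have
$I=\mathfrak pB\cap R$, which is prime. Finally, $R[1/uz]$ is the degree $0$
part of $A[1/u][z^{\pm1},w]$, so setting $z=1$ gives an isomorphism
\[
R[1/uz]\simeq A[1/u][w].
\]
Under it, $I$ extends to the height $1$ prime generated by $\mathfrak p$, so $I$
has height $1$. Inverting a nonzero element does not change the dimension of a
domain of finite type over $\mathbb Z$ or a field, so $\dim(R)=\dim(A)+1$.
\end{proof}

\subsection{The cohomology calculation}\label{subsec:cohomology}

Throughout this subsection we invert $st$ in all the rings above, without
changing notation. We first treat a problem in two variables $X,Y$, which will
later stand for $xu,yv$.

\begin{lemma}[Multiplication by a binary quadric]\label{lem:two-variables}
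For $c,d\geq1$, give $Q=\Lambda[X,Y]/(X^c,Y^d)$ its standard grading. For
$m\in\mathbb Z$, let $\mu:Q_{m-2}\to Q_m$ be multiplication by
$g=(X-Y)(sX-tY)$.
\begin{enumerate}
\item If $m<\max(c,d)$, then $\mu$ is injective.
\item If $m>\min(c,d)$, then $\mu$ is surjective.
\item If $m=c=d$, then $\mu$ is injective with cokernel $\Lambda/(h_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging $(X,c,s)$ with $(Y,d,t)$ if necessary, assume $c\leq d$, and let
$Q'=\Lambda[X,Y]/(X^c)$. As a polynomial in $Y$, the quadric $g$ has the unit
$t$ as its leading coefficient. So $g$ is a nonzerodivisor on $Q'$, which gives
(1) because $Q$ and $Q'$ agree in degrees less than $d$. For the same reason,
$Q'/gQ'$ is spanned by the $X^iY^j$ with $i<c$ and $j\leq1$. It therefore
vanishes in degrees greater than $c$, which gives (2).

In (3), the cokernel has generators $e_i=X^iY^{m-i}$ for $0\leq i\leq m$, and
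relations
\[
e_0=0,\qquad s(e_{i+2}-e_{i+1})=t(e_{i+1}-e_i)\quad(0\leq i\leq m-2),
\qquad e_m=0.
\]
With $q=t/s$, all but the last of these say exactly that
$e_i=(1+q+\dots+q^{i-1})e_1$ for every $i$. The last then becomes $h_me_1=0$, so
the cokernel is $\Lambda/(h_m)$. Thus $\mu$ is a map with torsion cokernel
between free modules of the same rank $m-1$ over a domain, and so is injective.
\end{proof}

\begin{proposition}[Cohomology of the quartic]\label{prop:quartic}
We have $H^1_{\mathfrak p}(A)_n=0$ for $n<0$ and $H^2_{\mathfrak p}(A)_n=0$ for
$n>0$. The $\Lambda$-module $H^2_{\mathfrak p}(A)_0$ is the union of an
increasing chain of submodules, starting at $0$, with successive quotients
$\Lambda/(h_1),\Lambda/(h_2),\Lambda/(h_3),\dots$.
\end{proposition}

\begin{proof}
Let $M=H^2_{(x,y)}(P)=P[1/xy]/(P[1/x]+P[1/y])$. Since $H^1_{(x,y)}(P)=0$, there
are exact sequences
\[
0\longrightarrow H^1_{\mathfrak p}(A)_n\longrightarrow M_{n-4}
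\xrightarrow{\ F\ }M_n\longrightarrow H^2_{\mathfrak p}(A)_n\longrightarrow0.
\]
A $\Lambda$-basis of $M$ is given by the monomials $u^iv^jx^{-a}y^{-b}$ with
$i,j\geq0$ and $a,b\geq1$. Putting $c=a+i$ and $d=b+j$, we rewrite them as
\[
\frac{(xu)^i(yv)^j}{x^cy^d},\qquad 0\leq i<c,\quad 0\leq j<d.
\]
Such a monomial has degree $2(i+j)-c-d$. Grouping the monomials by $(c,d)$ gives
\[
M=\bigoplus_{c,d\geq1}M^{c,d},\qquad M^{c,d}\simeq\Lambda[X,Y]/(X^c,Y^d),
\]
with $xu$ and $yv$ acting as $X$ and $Y$. In particular, $f$ preserves each
summand. If $n+c+d$ is odd, the map $f:M^{c,d}_{n-4}\to M^{c,d}_n$ has zero
source and target. Otherwise it is the map $\mu$ of
Lemma~\ref{lem:two-variables} with $2m=n+c+d$. Hence this map is
\begin{equation}\label{eq:blocks}
\begin{cases}
\text{injective}&\text{if }n<0,\\
\text{surjective}&\text{if }n>0,\\
\text{bijective}&\text{if }n=0\text{ and }c\neq d,\\
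\text{injective with cokernel }\Lambda/(h_c)&\text{if }n=0\text{ and }c=d.
\end{cases}
\end{equation}

To pass from $f$ to $F$, give $M^{c,d}$ the weight $4c+d$. The two remaining
terms of $F$ strictly lower the weight, because
\[
xv^3\,M^{c,d}\subset M^{c-1,d+3},\qquad y^4\,M^{c,d}\subset M^{c,d-4},
\]
where a summand with a nonpositive index is zero. Fix $n$. Let $K_r$ and $C_r$
be the kernel and cokernel of $F$ as a map between the parts of $M_{n-4}$ and
$M_n$ of weight at most $r$. Then $K_0=C_0=0$, while
$\varinjlim K_r=H^1_{\mathfrak p}(A)_n$ and
$\varinjlim C_r=H^2_{\mathfrak p}(A)_n$. The snake lemma gives exact sequences
\[
0\to K_{r-1}\to K_r\to\ker(\varphi_r)\to C_{r-1}\to C_r\to
\operatorname{coker}(\varphi_r)\to0,
\]
where $\varphi_r$ is the direct sum of the maps $f:M^{c,d}_{n-4}\to M^{c,d}_n$
with $4c+d=r$. Now apply \eqref{eq:blocks} and induction on $r$. If $n<0$, all
$K_r$ vanish. If $n>0$, all $C_r$ vanish. If $n=0$, each map $C_{r-1}\to C_r$ is
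injective, with cokernel $\Lambda/(h_m)$ when $r=5m$ and zero otherwise.
\end{proof}

\begin{lemma}[Cohomology of the Segre product]\label{lem:segre}
The module $H^2_I(R)$ is killed by $R_+$, and is isomorphic to
$H^2_{\mathfrak p}(A)_0$ over $R/R_+=\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathfrak a=(x,y)B$ and $\mathfrak b=(z,w)B$, so that
$IB=\mathfrak{ab}$. The \v Cech complex on the four generators of $I$, which
have degree $0$, shows that $H^2_I(R)=H^2_{\mathfrak{ab}}(B)_0$. Consider the
Mayer--Vietoris sequence of graded $B$-modules
\[
H^2_{\mathfrak a+\mathfrak b}(B)\longrightarrow
H^2_{\mathfrak a}(B)\oplus H^2_{\mathfrak b}(B)\longrightarrow
H^2_{\mathfrak{ab}}(B)\longrightarrow H^3_{\mathfrak a+\mathfrak b}(B).
\]
The only nonzero local cohomology of $\Lambda[z,w]$ with support in $(z,w)$ is
the second. It is the free $\Lambda$-module
$E=\bigoplus_{i,j\geq1}\Lambda z^{-i}w^{-j}$, which lies in degrees at least
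$2$. Tensoring \v Cech complexes over $\Lambda$ therefore gives
\[
H^2_{\mathfrak b}(B)=A\otimes_\Lambda E,\qquad
H^2_{\mathfrak a+\mathfrak b}(B)=H^0_{\mathfrak p}(A)\otimes_\Lambda E,\qquad
H^3_{\mathfrak a+\mathfrak b}(B)=H^1_{\mathfrak p}(A)\otimes_\Lambda E.
\]
All three vanish in degree $0$, since $A$, $H^0_{\mathfrak p}(A)$ and
$H^1_{\mathfrak p}(A)$ vanish in negative degrees, the last by
Proposition~\ref{prop:quartic}. We obtain an isomorphism of $R$-modules
\[
H^2_I(R)\simeq H^2_{\mathfrak a}(B)_0
=\bigoplus_{n\geq0}H^2_{\mathfrak p}(A)_n\otimes_\Lambda\Lambda[z,w]_{-n}.
\]
By Proposition~\ref{prop:quartic}, only the term $n=0$ survives. Multiplication
by $R_+$ raises $n$, so it is zero.
\end{proof}

\subsection{Proof of the theorem}

We now return to the original rings, in which $st$ has not been inverted.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemma~\ref{lem:normal}, only the claims about minimal primes remain. Local
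cohomology commutes with localization, so Proposition~\ref{prop:quartic} and
Lemma~\ref{lem:segre} show that, for a prime $\mathfrak q\subset R$ with
$st\notin\mathfrak q$,
\begin{equation}\label{eq:support}
\mathfrak q\in\operatorname{Supp}H^2_I(R)
\quad\Longleftrightarrow\quad
\mathfrak q\supset R_++h_mR\ \text{ for some }m\geq1.
\end{equation}
Let $\pi$ be a prime factor of some $h_m$. If $\pi$ divided one of $s,t$, the
formula for $h_m$ would force it to divide both, which is impossible. So the
prime $R_++\pi R$ does not contain $st$, and lies in the support by
\eqref{eq:support}. Suppose that $\mathfrak q\subset R_++\pi R$ is also in the
support. By \eqref{eq:support}, it contains $R_+$, and $\mathfrak q/R_+$ is a
nonzero prime of $\Lambda$ inside the height $1$ prime $(\pi)$. Hence
$\mathfrak q=R_++\pi R$, which proves minimality.

Finally, infinitely many primes $(\pi)$ occur. In case (a), this is because
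$h_m=m$. In cases (b) and (c), setting $s=1$ turns $h_m$ into $(t^m-1)/(t-1)$.
Together these polynomials have infinitely many roots in $\overline k$, namely
at least all roots of unity other than $1$, and each $\pi$ accounts for only
finitely many of them.
\end{proof}

\section{A normal local example via localization}

In case (c), all the minimal primes just found pass through one point. This
gives Theorem~\ref{thm:main} (2).

\begin{corollary}\label{cor:local}
Let $k$ be a field, take $R$ and $I$ as in case \textup{(c)}, and put
$\mathfrak m=R_++(s,t)R$. Then $R_{\mathfrak m}$ is a $6$-dimensional normal
local domain essentially of finite type over $k$, the ideal $IR_{\mathfrak m}$
is a prime of height $1$, and $H^2_{IR_{\mathfrak m}}(R_{\mathfrak m})$ has
infinitely many minimal primes.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:explicit}, $R$ is a $6$-dimensional normal domain of finite
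type over $k$. Its maximal ideal $\mathfrak m$ therefore has height $6$, and it
contains the height $1$ prime $I$. Each $h_m$ is a homogeneous polynomial in $s$
and $t$, so its prime factors $\pi$ are homogeneous and lie in $(s,t)$. Thus the
infinitely many minimal primes $R_++\pi R$ of $H^2_I(R)$ are contained in
$\mathfrak m$. They extend to distinct minimal primes of
$H^2_I(R)_{\mathfrak m}=H^2_{IR_{\mathfrak m}}(R_{\mathfrak m})$.
\end{proof}

\end{document}
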